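\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\avqkan}{Adaptive VQKAN}
\newcommand{\x}{\mathbf{x}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\risk}{\mathcal{R}}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title{An exponential few-sample advantage of a variational quantum Kolmogorov--Arnold network over tuned kernel ridge regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An adaptively grown variational quantum Kolmogorov--Arnold network has been found to beat unregularised regressors on ten training points in 12 and 16 dimensions. That advantage vanished at 18 dimensions and was matched by cross-validated kernel ridge regression. Here we prove an advantage over tuned kernel ridge regression that grows with the dimension $d$. With the single-string readout, the initial eight-parameter circuit recovers an open family of targets exactly from ten noiseless points, with probability above $0.999$ for every $d\ge18$. On each of these targets, ridge regression with a radial kernel needs $e^{\Omega(d)}$ points to improve on the zero predictor. This holds after clipping or thresholding, in squared, absolute, and sign error, and with the hyperparameters selected from a large library using the test error. With $k\le d$ spline values the gap is $O(k\log d)$ against $e^{\Omega(k)}$ for ridge regression with any kernel, quantum kernels included. On the original benchmark family, one operator learns about three quarters of the variance from $O(\log d)$ finite-precision labels, while every reflection-equivariant learner needs $\Omega(d)$. The averaged readout used previously needs $\Theta(d)$ operators there. The separations concern sample size; the circuits can be evaluated classically.
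\end{abstract}

\section{Introduction}

When labels are scarce, the accuracy of a regressor depends mainly on which functions it can describe with few parameters. Kolmogorov--Arnold networks (KANs)~\cite{KAN} favour compositions of sums of one-dimensional functions, and their variational quantum versions use such sums as rotation angles. Wakaura, Mulyawan, and Suksmono~\cite{WMS} tested one of them, the \avqkan, against tuned baselines. Their experiments showed a benefit at two intermediate dimensions, which kernel ridge regression (KRR) with a radial basis function (RBF) kernel largely reproduced. They left three questions. Is there a target family on which the model beats the RBF kernel for a theoretical reason? Does the readout change the outcome? How should capacity scale with dimension?

Several kernel lower bounds bear on the first question. Gaussian kernel machines need exponentially many examples to represent parity exactly~\cite{Bengio}, and rotation-invariant KRR needs exponentially many to learn it in squared error~\cite{Simon}. Dimension counting gives squared-error bounds for all kernels~\cite{KMS,Hsu} and separates quantum kernels from other quantum models~\cite{Jerbi}. Symmetry turns a bound for a class into a bound for one target~\cite{Ng,LZA,AB,Pozdnyakov}.

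However, these bounds do not cover the comparator of Ref.~\cite{WMS}. Its output is clipped, its error is absolute, and its kernel is selected using the labels. Clipping takes the predictor out of the span of the kernel functions and can only lower its error, so dimension counting no longer applies. For thresholded outputs, Kamath, Montasser, and Srebro~\cite{KMS} point out that the dimension approach runs into hard questions of circuit complexity. In this study we use a different property of KRR: before clipping, it is linear in the labels. We prove an exponentially small tail bound for any monotone function of such an estimator, with no assumption on margins, norms, or the ridge penalty. The tail bound is strong enough to allow tuning, and it answers the first question. We answer the other two on the benchmark family of Ref.~\cite{WMS} itself. All results are analytical.

\section{Model and protocol}

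\subsection{Adaptive variational quantum Kolmogorov--Arnold network}

We use the single-layer model of Ref.~\cite{WMS} on $d\ge4$ qubits. Coordinate $x_j\in[0,1]$ is encoded by $R_y(\arccos x_j+\pi/2)$, which gives the Bloch vector $(x_j,0,-\sqrt{1-x_j^2})$ and the layer input $z(x_j)$, where $z(x)=\frac12(1-\sqrt{1-x^2})$. Each Pauli string $P$ of the ansatz carries a spline $\sigma$ and applies $\exp(-i\Theta_\sigma P/2)$, up to a global phase, with
\begin{equation}
\Theta_\sigma(\x)=\sum_{j=0}^{d-1}\psi_\sigma(x_j),\quad
\psi_\sigma(x)=4\arccos\clip u_\sigma(z(x)),\quad
u_\sigma=\frac{\sigma+E-\sigma^{\min}}{\sigma^{\max}+E(1)-\sigma^{\min}}.
\end{equation}
Here $E(z)=z/(1+e^{-z})$ and $\clip$ projects onto $[-1,1]$. The function $\sigma$ is a $C^1$ quadratic spline on $[-1,1]$ with $k$ control values, where $k\ge8$ is even, and $\sigma^{\min/\max}$ are its extrema over the uniform $k$-point grid. Reference~\cite{WMS} has $k=8$ and does not list the knots. We take $k-2$ equal knot intervals.

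Training starts from $X_1$. Further one- and two-body strings are adopted only if they lower a positively weighted squared training error. We consider both readouts of Ref.~\cite{WMS}: the \emph{single-string} readout $Z_0Z_1$, used there at four qubits, and the \emph{averaged} readout $(2/d)\sum_jZ_{2j}Z_{2j+1}$, used there for $d\ge12$. Since $\langle Y_1\rangle=0$, the initial circuit with the single-string readout computes
\begin{equation}\label{eq:h}
h_\sigma(\x)=a(\x)\cos\Theta_\sigma(\x),\qquad a(\x)=\sqrt{(1-x_0^2)(1-x_1^2)} .
\end{equation}

\subsection{Targets}

Call $\sigma$ \emph{regular} if $|u_\sigma|<1$ on $[0,\frac12]$. The regular splines form an open set containing $\sigma=0$. Our first family consists of the targets $f=h_\sigma$ with $\sigma$ regular. For fixed $\sigma$ the phase equidistributes modulo $2\pi$ as $d\to\infty$, so $\|f\|_1\to\pi/8$ and $\|f\|_2^2\to2/9$.

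The second is the standardised family of Ref.~\cite{WMS}. For even $d$,
\begin{equation}
\tilde f_d=\clip(0.4\,G_d),\qquad
G_d=\frac{\sum_{i<d/2}\big(F(x_{2i},x_{2i+1})-\EE F\big)}{\sqrt{(d/2)\Var F}},\qquad F(x,y)=\sin(x^2+y^2).
\end{equation}

\subsection{Baselines}

\textbf{Linear smoothers.} Given inputs $X=(\x_1,\dots,\x_N)$ and labels $y_m$, a \emph{smoother} predicts
\begin{equation}\label{eq:smoother}
g(\x)=T\Big(w_0(\x,X)+\sum_{m=1}^Nw_m(\x,X)\,y_m\Big).
\end{equation}
The weights are arbitrary measurable functions, and $T:\RR\to[-1,1]$ is nondecreasing, for example a clip or a sign. With hyperparameters fixed, this covers KRR with any kernel and penalty, Gaussian-process means, linear regression, and the one-layer classical KAN.

A \emph{library} is a list of $L$ smoothers fixed in advance. Our bounds hold for all members at once, so the selection rule is irrelevant. The cross-validated KRR of Ref.~\cite{WMS} has $L=42$. Taking $L=2^{128}$ covers every width and penalty that can be stored in double precision.

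\textbf{Symmetry.} A \emph{reflection} $R$ replaces $x_j$ by $1-x_j$ on some set of coordinates. A smoother is \emph{invariant} if $w_m(R\x,RX)=w_m(\x,X)$ for all $R$ and $m$. This holds for KRR with any radial kernel, also with a separate width for each coordinate. A general learner is \emph{equivariant} if reflecting its training inputs turns its output $g$ into $g\circ R$, in distribution. Examples are RBF regression tuned by cross-validation or marginal likelihood, and perceptrons trained by gradient descent on centred inputs from a symmetric initialisation.

\subsection{Statistical protocol}

Inputs are independent and uniform on $[0,1]^d$, and all norms refer to this distribution. We write $\risk(g)=\|g-f\|_2^2$. The expectation of the test error reported in Ref.~\cite{WMS} is $50\|g-f\|_1$. Labels are \emph{exact} if $y_m=f(\x_m)$, and \emph{unbiased} if they are drawn independently in $[-1,1]$ with mean $f(\x_m)$.

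\section{Results}

\subsection{Learning from ten training points}

\begin{theorem}\label{thm:upper}
(a) Let $k=8$ and $f=h_{\sigma_*}$ with $\sigma_*$ regular. With probability at least $1-11\cdot0.59^d$ over ten exactly labelled points, every $h_\sigma$ that minimises the training cost equals $f$ everywhere.

(b) For all $k$, $d$, and $\varepsilon\in(0,1)$ there is a list of $(2d/\varepsilon)^{O(k)}$ models $h_\sigma$ with the following property. For any target $f$ with values in $[-1,1]$ and
\[
N\ge C\varepsilon^{-2}\big(k\log(d/\varepsilon)+\log(1/\eta)\big)
\]
unbiased labels, the member with least squared training error has risk at most $\inf_\sigma\risk(h_\sigma)+\varepsilon$ with probability at least $1-\eta$. Here $C$ is absolute. For $k=8$ the search takes time polynomial in $d$, $1/\varepsilon$, and $N$.
\end{theorem}

The probability in (a) exceeds $0.98$ at $d=12$ and $0.999$ for $d\ge18$. The minimum cost is zero, so the growth rule adds no operator. The proof of (a) adapts the dimension count of Sontag~\cite{Sontag}.

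\begin{proof}
(a) On $[0,\frac12]$ we have $u_\sigma=p+\alpha(z-\frac13)_+^2+\lambda E$, with $p$ quadratic and $\lambda>0$. Thus $h_\sigma$ depends on five real parameters. The knot $z=\frac13$ corresponds to $\bar x=2\sqrt2/3$. Starred symbols refer to $\sigma_*$.

Suppose $h_\sigma=f$ on an open set on which some coordinate $x_j$ lies in $I$, where $I$ is $(0,\bar x)$ or $(\bar x,1)$. We claim that $u_\sigma=u_*$ on $z(I)$. On a smaller open set, $\Theta_\sigma=\pm\Theta_*+2\pi n$ with a fixed sign and a fixed $n$. Varying $x_j$ alone gives $\psi_\sigma=\pm\psi_*+4\gamma$ on an interval, for a constant $\gamma$. Since $\psi_*$ is constant on no interval, the clip is inactive on a subinterval, and there
\[
(u_\sigma-u_*\cos\gamma)^2=(1-u_*^2)\sin^2\gamma .
\]
Both sides continue meromorphically in $z$, and $E$ has a simple pole at $i\pi$. Comparing the double poles gives $(\lambda-\lambda_*\cos\gamma)^2=-\lambda_*^2\sin^2\gamma$. Hence $\sin\gamma=0$, and $\cos\gamma=1$ because $\lambda,\lambda_*>0$. The claim follows by analyticity.

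All sets below are globally subanalytic. For such sets the fibre-dimension formula holds, projection does not raise dimension, and empty interior means positive codimension~\cite{vdD}. Suppose that each member of an $s$-parameter family agrees with $f$ on a subset of a region $\mathcal X$ with empty interior. The tuples consisting of a parameter and $s+1$ agreement points in $\mathcal X$ then form a set of dimension at most $s+(s+1)(d-1)<(s+1)d$. So, almost surely, no member fits $s+1$ sample points lying in $\mathcal X$.

Apply this first to the parameters with $(p,\lambda)\ne(p_*,\lambda_*)$, where $s=5$. By the claim, six points that each have a coordinate below $\bar x$ exclude all of them. Then apply it to $(p,\lambda)=(p_*,\lambda_*)$ and $\alpha\ne\alpha_*$, where $s=1$. Two points that each have a coordinate above $\bar x$ exclude these. The two sets of points may overlap. The probability that the sample lacks one of them is at most
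\[
\tbinom{10}{5}(1-\bar x)^{5d}+10\,\bar x^{9d}\le11\cdot0.59^d .
\]

(b) The functions $\psi_\sigma$ are a fixed monotone transform of members of a vector space of dimension at most $k+1$. Their pseudo-dimension is therefore at most $k+1$. By Haussler's packing bound~\cite{Haussler}, they contain an $L^1$ net of radius $\varepsilon/(8d)$ and size $(C'd/\varepsilon)^{k+1}$. Moreover,
\[
|\risk(h_\sigma)-\risk(h_{\sigma'})|\le4\|h_\sigma-h_{\sigma'}\|_1\le4d\|\psi_\sigma-\psi_{\sigma'}\|_1 .
\]
For unbiased labels, the expected squared training error is $\risk$ plus a constant. Hoeffding's inequality and a union bound over the net give the result.

For $k=8$ an explicit net consists of the splines with grid values in $\delta\mathbb Z\cap[0,1/\delta]$, where $\delta=c(\varepsilon/d)^2$. Indeed, the grid values determine $\sigma$ by the Schoenberg--Whitney theorem. Subtracting $\sigma^{\min}$, scaling the range down to $1/\delta$ if necessary, and rounding change $u_\sigma$ by $O(\delta)$ and $\psi_\sigma$ by $O(\sqrt\delta)$.
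\end{proof}

\subsection{Exponential separation from tuned kernel ridge regression}

We say that a library \emph{$\eta$-fails} on $f$ if every member $g$, trained on exact labels, satisfies
\begin{equation}\label{eq:fail}
\|g-f\|_1\ge\|f\|_1-\eta,\qquad \|g-f\|_2^2\ge\|f\|_2^2-\eta,
\end{equation}
and every $\pm1$-valued member also satisfies $\Pr_\x[g\ne\sgn f]\ge\frac12-\eta$.

\begin{theorem}\label{thm:lower}
Fix $\eta\in(0,1)$.

(a) For every regular $\sigma$ there is $c=c(\sigma,\eta)>0$ with the following property. If
\[
\log(2L)\,\log(N+d)\le c\,d,
\]
then any library of $L$ invariant smoothers $\eta$-fails on $h_\sigma$ with probability at least $1-\eta$.

(b) There is $c=c(\eta)>0$ and, for each even $8\le k\le d$, an explicit finite set of regular splines with $k$ control values with the following property. If
\[
\log(2L)\,\log(N+k)\le c\,k,
\]
then any library of $L$ smoothers, invariant or not, $\eta$-fails on $h_\sigma$ with probability at least $1-\eta$ over the inputs and a uniform choice of $\sigma$ from this set.
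\end{theorem}

For the comparator of Ref.~\cite{WMS}, Theorems~\ref{thm:upper}(a) and~\ref{thm:lower}(a) give ten points against $e^{\Omega(d)}$. Even a library of $e^{\sqrt d}$ radial kernel regressors needs $e^{\Omega(\sqrt d)}$ points. Parts (b) give $O(k\log d)$ points against $e^{\Omega(k)}$, including for quantum kernels and for kernels designed with knowledge of the target family.

\subsection{Mechanism: nearly independent labels}

Both parts follow from one lemma. Consider a random target $f_\omega=a\cos\Theta_\omega$, where $|a|\le1$ and $a$ does not depend on $\omega$. It has \emph{bias at most $\beta$} if, for every $M$ and every nonzero $n\in\mathbb Z^M$,
\begin{equation}\label{eq:bias}
\EE_{\x_1,\dots,\x_M}\Big|\EE_\omega\exp\Big(i\sum_mn_m\Theta_\omega(\x_m)\Big)\Big|\le\beta .
\end{equation}

\begin{lemma}\label{lem:core}
For each $\kappa\in(0,1)$ there is a constant $C_\kappa$ with the following property. Let $\varphi:\RR\to[-1,1]$ be odd and $1/\kappa$-Lipschitz. Let $r\ge8/\kappa^2$ be an integer with $C_\kappa r\log(N+r)\le\log(1/\beta)$. If the bias is at most $\beta$, then every smoother trained on $N$ exact labels satisfies
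\[
\Pr_{\omega,X}\big[\EE_\x\,\varphi(f_\omega(\x))\,g(\x)\ge\kappa\big]\le12\,e^{-\kappa^2r/64}.
\]
\end{lemma}

The starting idea is that limited independence fools halfspaces and functions of halfspaces~\cite{DGJSV,GOWZ}. We need probability $e^{-\Omega(r)}$ from moments of order only $O(r)$. We obtain it by counting the cells of a hyperplane arrangement near a random point, using two published facts.

\emph{Pajor's lemma}~\cite{Pajor}. A set $\mathcal S\subseteq\{\pm1\}^r$ shatters at least $|\mathcal S|$ subsets of the coordinates.

\emph{Small-ball bound} (Rudelson and Vershynin~\cite{RV}). Let $Y$ have independent real coordinates, each lying in any given interval of length $2\tau$ with probability at most $p$. Then the orthogonal projection of $Y$ onto a $j$-dimensional subspace lies in any given ball of radius $\tau\sqrt j$ with probability at most $(C_0p)^j$, where $C_0$ is absolute.

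\begin{proof}[Proof of Lemma~\ref{lem:core}]
\textbf{Step 1: reduction to $r$ halfspaces.} Put $M=N+r$. Draw test points $\x_{N+1},\dots,\x_M$ and independent thresholds $U_1,\dots,U_r$ uniform on $[-1,1]$. Let $s_i=1$ if $g(\x_{N+i})>U_i$, and $s_i=-1$ otherwise. Write $Y_m=\cos\Theta_\omega(\x_m)$ for $m\le M$.

For fixed inputs and thresholds, Eq.~\eqref{eq:smoother} makes $s_i$ a function of $(Y_1,\dots,Y_N)\in\RR^N$. Since $T$ is monotone, this function is constant or is the $\pm1$ indicator of an open or closed halfspace. Define on $\RR^M$
\[
A(y)=\frac1r\sum_{i=1}^r\varphi\big(a(\x_{N+i})\,y_{N+i}\big)\,s_i(y_1,\dots,y_N).
\]
Given $(\omega,X)$, the terms of $A(Y)$ are independent, bounded by one, and have mean $\EE_\x\varphi(f_\omega)g$. By Chebyshev's inequality, the probability in the lemma is at most $2\Pr[A(Y)\ge\kappa/2]$.

Now fix all inputs and thresholds. Let $V\subseteq\RR^M$ be spanned by the halfspace normals and the last $r$ coordinate vectors. Its dimension $q$ is at most $2r$. With $P_V$ the orthogonal projection, $A(y)=A(P_Vy)$. Put $\mathcal B=\{y\in V:A(y)\ge\kappa/2\}$.

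\textbf{Step 2: independent labels stay far from $\mathcal B$.} Let $Y^*$ have independent coordinates, each the cosine of a uniform angle. We show that, for sufficiently small $\delta=\delta(\kappa)$,
\begin{equation}\label{eq:ideal}
\Pr\big[\dist(P_VY^*,\mathcal B)<6\delta\sqrt r\big]\le e^{-\kappa^2r/64}.
\end{equation}
Let $\mathcal S$ be the set of patterns $(s_1,\dots,s_r)$ realised in the ball of radius $6\delta\sqrt r$ about $(Y_1^*,\dots,Y_N^*)$.

Suppose $\mathcal S$ shatters a set $I$, and let $\ell_i$, $i\in I$, be the affine functions defining those halfspaces. The image of the ball under $(\ell_i)_{i\in I}$ is convex and meets every closed orthant. It therefore contains the origin, as one sees by taking convex combinations to cancel one coordinate at a time. So the ball meets the flat $\{\ell_i=0,\ i\in I\}$.

This flat has codimension $|I|$. Otherwise $\sum_i\mu_i\ell_i\equiv0$ for some $\mu\ne0$. Take a pattern that agrees with the signs of the nonzero $\mu_i$, and its negative. At a point realising either one, all terms $\mu_i\ell_i$ have the same weak sign. For one of the two patterns some term is nonzero, a contradiction.

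Each $Y_m^*$ lies in an interval of length $2\tau\le2$ with probability at most $\frac2\pi\arcsin\sqrt\tau\le\sqrt\tau$. Pajor's lemma and the small-ball bound, with $\tau=6\delta\sqrt{r/j}$, now give
\[
\EE|\mathcal S|\le1+\sum_{j=1}^r\binom rj\Big(C_0\sqrt{6\delta}\,(r/j)^{1/4}\Big)^j
\le\sum_{j\ge0}\Big(\frac{(C'\delta^{2/5}r)^j}{j!}\Big)^{5/4}
\le e^{\frac54C'\delta^{2/5}r},
\]
where $C'$ is absolute and we used $\binom rj\le(er/j)^j$. Choose $\delta\le\kappa^2/24$ with $\frac54C'\delta^{2/5}\le\kappa^2/64$.

On the event in Eq.~\eqref{eq:ideal}, some $y$ with $|y-Y^*|<6\delta\sqrt r$ has $A(y)\ge\kappa/2$. Its pattern $s$ lies in $\mathcal S$, and the Lipschitz condition gives
\[
\frac1r\sum_i\varphi\big(a(\x_{N+i})Y^*_{N+i}\big)s_i\ge\frac\kappa2-\frac{6\delta}\kappa\ge\frac\kappa4 .
\]
The last $r$ coordinates of $Y^*$ are symmetric and independent of $\mathcal S$. For a fixed $s$, Hoeffding's inequality bounds the probability of this inequality by $e^{-\kappa^2r/32}$. Multiplying by $\EE|\mathcal S|$ proves Eq.~\eqref{eq:ideal}.

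\textbf{Step 3: comparison with the true labels.} Let $G$ be an independent standard Gaussian vector in $V$. Put $\xi=P_VY+\delta G$ and $\xi^*=P_VY^*+\delta G$. We bound their total variation distance. Let $S=\sqrt r/\delta^2$, let $t$ be the least even integer with $t\ge e^3S^2$, and set
\[
D=\sum_{0<\|n\|_1\le t}\Big|\EE_\omega e^{i\sum_mn_m\Theta_\omega(\x_m)}\Big| .
\]
By Eq.~\eqref{eq:bias}, the mean of $D$ over the inputs is at most $(2M+1)^t\beta$.

A monomial of degree $j\le t$ in $Y$ is an average of exponentials with $\|n\|_1\le j$. Its expectations under $Y$ and $Y^*$ thus differ by at most $D$. Hence, for $v\in V$ with $|v|\le S$, the $j$th moments of $v\cdot Y$ and $v\cdot Y^*$ differ by at most $D(\sqrt MS)^j$. Khintchine's inequality gives $\EE(v\cdot Y^*)^t/t!\le(eS^2/t)^{t/2}\le e^{-t}$. By Taylor's formula,
\[
\big|\EE e^{iv\cdot Y}-\EE e^{iv\cdot Y^*}\big|\le eD(\sqrt MS)^t+2e^{-t}\qquad(|v|\le S).
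\]
We also have $\EE e^{|G|^2/4}\le2^r$. Since $\xi^*$ is subgaussian with variance proxy at most $2$, likewise $\EE e^{|\xi^*|^2/8}\le2^r$. Fourier inversion, split at $|v|=S$, bounds the difference between the densities of $\xi$ and $\xi^*$ by $(2\pi\delta^2)^{-q/2}W$, where
\[
W=eD(\sqrt MS)^t+2e^{-t}+2^{r+1}e^{-r/(4\delta^2)} .
\]
The ball of radius $4\sqrt r$ in $V$ has volume at most $(2\pi)^{q/2}e^{8r}$, and $\xi^*$ lies outside it with probability at most $e^{-r}$. Therefore
\[
d_{\rm TV}(\xi,\xi^*)\le e^{-r}+\delta^{-2r}e^{8r}W .
\]
If $\delta$ is below an absolute constant, the last two terms of $W$ contribute at most $e^{-r}$. Since $t=O_\kappa(r)$ and $S=O_\kappa(\sqrt M)$, the first contributes $\beta M^{O_\kappa(r)}\le e^{-r}$ on average, once $C_\kappa$ is large. So the mean distance is at most $3e^{-r}$.

\textbf{Step 4: conclusion.} We have $\Pr[|G|\ge3\sqrt r]\le e^{-r}$. Adding the Gaussian, replacing $\xi$ by $\xi^*$, and removing the Gaussian gives
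\[
\Pr[P_VY\in\mathcal B]\le2e^{-r}+d_{\rm TV}(\xi,\xi^*)+\Pr\big[\dist(P_VY^*,\mathcal B)<6\delta\sqrt r\big].
\]
The mean of the right side over inputs and thresholds is at most $6e^{-\kappa^2r/64}$. Step 1 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For (a), take $f_\omega=h_\sigma\circ R_\omega$, where $R_\omega$ reflects a uniformly random subset of the coordinates $j\ge2$. For (b), take the family of Eq.~\eqref{eq:bumps}. Appendix~\ref{app:bias} shows that the biases are $e^{-\Omega(d)}$ and $e^{-\Omega(k)}$, respectively. By decreasing $c$ we may assume that $d$, respectively $k$, is large.

By Eq.~\eqref{eq:bias} with $M=1$, the law of $\Theta_\omega(\x)$ modulo $2\pi$ tends to the uniform law as $\beta\to0$. Since $a>0$ almost everywhere, we can fix $\kappa\le\eta/2$, depending only on $\eta$, with $\Pr_{\omega,\x}[|f_\omega|<\kappa]\le\eta^2/2$. By Markov's inequality, $\Pr_\x[|f_\omega|<\kappa]\le\eta$ except with probability $\eta/2$.

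Apply Lemma~\ref{lem:core} to each member of the library, with $\varphi_1(y)=\clip y$ and $\varphi_2(y)=\clip(y/\kappa)$, and with $r=\lceil64\kappa^{-2}\log(48L/\eta)\rceil$. Its hypothesis holds when $c$ is small. Except with probability $\eta/2$, all $2L$ correlations are below $\kappa$. The library then $\eta$-fails, by the pointwise inequalities
\[
(g-f)^2\ge f^2-2\varphi_1(f)g,\quad
|g-f|\ge|f|-\kappa-\varphi_2(f)g,\quad
g\sgn f\le\varphi_2(f)g+\mathbf 1_{|f|<\kappa}.
\]
This proves (b).

In (a), an invariant smoother trained on $h_\sigma\circ R_\omega$ at $X$ has the same errors as when trained on $h_\sigma$ at $R_\omega X$. Since $R_\omega X$ is distributed as $X$, the probability of $\eta$-failure is the same for every $\omega$. The bound therefore holds for $h_\sigma$ itself.
\end{proof}

\subsection{Readout and capacity on the standardised family}

The targets above lie in the model class. The next result concerns $\tilde f_d$, the family on which the tie with KRR was observed. The best constant predictor has limiting risk $v_\infty=\EE\clip(0.4G)^2=0.1564\ldots$, where $G$ is standard normal. We assume unbiased labels whose law depends only on the target value and which take values in a fixed set of size $2^b$. Randomised rounding to machine precision and a 256-shot average are examples.

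\begin{theorem}\label{thm:bench}
Let $f=\tilde f_d$ and $k=8$, and let $d$ be even and sufficiently large.

(a) With the single-string readout and the operator $X_1$ alone, the search of Theorem~\ref{thm:upper}(b) reaches risk at most $0.04$ from $O(\log d)$ labels, with probability at least $1-1/d$.

(b) If $Nb=o(d)$, every equivariant learner has expected risk at least $0.144$.

(c) With the averaged readout, every single-layer model with $K$ one- or two-body operators satisfies $\sqrt{\risk}\ge0.732-8K/d$. It is thus worse than the zero predictor whenever $K\le d/24$. With $K=d/2$ operators, risk at most $0.02$ is attainable.
\end{theorem}

The proof is in Appendix~\ref{app:bench}. The averaged readout needs $\Theta(d)$ operators because each operator changes at most two of its $d/2$ terms. With four operators, as in Ref.~\cite{WMS}, the risk tends to $0.537$ to three decimals, for all parameter values and sample sizes. With the single-string readout, one rotation controls the whole output, and its angle already depends on every coordinate.

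\section{Discussion}

Reference~\cite{WMS} attributed the benefit it observed to regularisation that a tuned kernel method can reproduce. Our results are consistent with its measurements, but show that this explanation does not extend to the architecture in general. The model shares one spline among all coordinates, and this gives the gap in Theorem~\ref{thm:bench}, as weight sharing does for convolutional networks~\cite{LZA}. It also trains that spline inside a phase. Ridge regression cannot reproduce the second property at comparable sample size, even with a kernel that has the correct permutation symmetry (Theorem~\ref{thm:lower}(b)).

Neither part of Theorem~\ref{thm:lower} can be extended much. Clipped least squares on the span of the list in Theorem~\ref{thm:upper}(b) is a smoother, and it learns every $h_\sigma$ to constant accuracy from $d^{O(k)}$ points~\cite[Theorem 11.3]{GKKW}. So the exponent in (b) is optimal up to a factor $\log d$, and some restriction on the smoothers is necessary in (a).

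The results have four limits. First, the lower bounds and Theorem~\ref{thm:bench} are asymptotic and their constants are not optimised. They do not predict the error of KRR at $d=18$. Second, the upper bounds use global minimisation or exhaustive search, and we prove nothing about the local optimiser used in Ref.~\cite{WMS}. Recovery from exactly ten points also needs exact labels; with noise, or with polynomial running time at $k=8$, our guarantee is $O(\log d)$ points. Third, Theorem~\ref{thm:lower} does not cover methods that are nonlinear in the labels beyond library selection, such as support vector machines or a Gaussian process with $d$ freely fitted widths. In particular, it does not settle the dimension-complexity question of Ref.~\cite{KMS}. Theorem~\ref{thm:bench}(b) does cover these methods when their kernels are radial or axis-aligned. Fourth, Eq.~\eqref{eq:h} can be evaluated classically in $O(d)$ operations, so a classical KAN of the same form has the same advantage.

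\section{Conclusion}

We have shown that the few-sample advantage of the \avqkan\ can hold against tuned and clipped kernel ridge regression and can grow with dimension. On an open family of targets the gap is ten points against exponentially many. On the standardised family it is logarithmic against linear, provided the single-string readout is kept. The next question is whether a local optimiser attains these sample sizes.

\appendix

\section{Bias of the two target families}\label{app:bias}

In both cases we bound the mean square in Eq.~\eqref{eq:bias} by introducing an independent copy $\omega'$ of $\omega$.

\textbf{Random reflections.} Put $\Delta(x)=\psi_\sigma(x)-\psi_\sigma(1-x)$, which is analytic on a small interval $(0,\epsilon)$. Suppose it were constant there. Substitute $x=1-\sqrt{1-v^2}$, so that $z(1-x)=(1-v)/2$ for small $v>0$. Regularity makes $\psi_\sigma$ extend analytically across $x=0$. Hence
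\[
u_\sigma\big((1-v)/2\big)=\cos\big((\psi_\sigma(x)-\Delta)/4\big)
\]
extends to an even analytic function of $v$. The meromorphic continuation of $u_\sigma$ from the left of $z=\frac12$ would then be invariant under $z\mapsto1-z$. But it has a pole at $i\pi$ and none at $1-i\pi$.

So $\Delta$ is nonconstant on $(0,\epsilon)$, and its law has a nonzero absolutely continuous component. With the Riemann--Lebesgue lemma this gives $\rho=\sup_{n\in\mathbb Z\setminus\{0\}}|\EE e^{in\Delta}|<1$. Each coordinate at which $\omega$ and $\omega'$ differ contributes a factor of modulus at most $\rho$ to the expectation over the inputs. We may therefore take
\[
\beta^2=\big((1+\rho)/2\big)^{d-2}.
\]

\textbf{Random splines.} Let $\ell=2/(k-2)$ be the knot spacing. Choose a largest collection $B_1,\dots,B_J$ of uniform quadratic B-splines with non-overlapping supports in $[\frac18,\frac38]$. For large $k$, $J\ge1/(16\ell)$. For uniform $\omega\in\{0,1\}^J$ put
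\begin{equation}\label{eq:bumps}
\sigma_\omega(z)=2\min(z,0)^2+\sum_{l=1}^J\omega_lB_l(z).
\end{equation}
Then $\sigma_\omega^{\min}=0$ and $\sigma_\omega^{\max}=2$. On $[0,\frac12]$ we have $u_{\sigma_\omega}=(\sum_l\omega_lB_l+E)/(2+E(1))\in[0,\frac12]$, so $\sigma_\omega$ is regular.

Let $\Delta=\psi_{\sigma_\omega}-\psi_{\sigma_{\omega'}}$, and suppose $\omega_l\ne\omega_l'$. On the second half of the first knot interval of $B_l$ we have $B_l'\ge1/(2\ell)$. Since $E'\ge0$ and $\arcsin$ is convex on $[0,1)$, the function $\Delta$ is monotone there, with
\[
|d\Delta/dz|\ge\frac{4B_l'}{2+E(1)}\ge\frac2{3\ell}.
\]
The density of $z$ is $(1-2z)/\sqrt{z(1-z)}$, which is at least $\frac12$ on $[\frac18,\frac38]$. Thus each such $l$ contributes to the law of $\Delta$ a component of mass $\ell/4$. After normalisation, this component has density at most $3$ and is supported in an interval of length $2\pi$.

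Under that component, $n\Delta$ modulo $2\pi$ also has density at most $3$ for every integer $n\ne0$. So the mean of $e^{in\Delta}$ under it has modulus at most an absolute $\rho_0<1$. If $\omega$ and $\omega'$ differ in at least $J/4$ places, the components have total mass at least $1/256$, and
\[
|\EE_xe^{in\Delta}|\le\rho:=1-(1-\rho_0)/256 .
\]
They differ in fewer places with probability at most $e^{-J/8}$. Independence of the $d$ coordinates lets us take $\beta^2=\rho^d+e^{-J/8}$, which is $e^{-\Omega(k)}$ for $k\le d$.

\section{Full analysis of the standardised family}\label{app:bench}

\textbf{Constants.} Let $C_j+iS_j=\int_0^1e^{ijx^2}dx=\sum_{n\ge0}(ij)^n/\big(n!\,(2n+1)\big)$. To five decimals, $C_1=0.90452$, $S_1=0.31027$, $C_2=0.66760$, and $S_2=0.49881$. The addition formula and integration by parts give
\begin{align*}
\Var F&=\tfrac12(1-C_2^2+S_2^2)-4C_1^2S_1^2\approx0.08652,\\
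\Cov(x,F)&=\tfrac12C_1(1-\cos1)+\tfrac12S_1\sin1-C_1S_1\approx0.05780,\\
\Cov(x^2,F)&=\tfrac12C_1(C_1-\cos1)+\tfrac12S_1(\sin1-S_1)-\tfrac23C_1S_1\approx0.06003 .
\end{align*}

\textbf{Proof of Theorem~\ref{thm:bench}(a).} Take $\sigma=\Lambda[\min(z,0)^2+4\gamma z(1-z)]$ with $0<\gamma<1/32$. Its extrema over the eight-point grid are $0$ and $\Lambda(1-8\gamma)$. Since $4z(1-z)=x^2$, letting $\Lambda\to\infty$ gives $u_\sigma\to\alpha x^2$ uniformly. Here $\alpha=\gamma/(1-8\gamma)$ can be any number in $(0,\frac1{24})$. In this limit, modulo $2\pi$,
\[
-\Theta_\sigma=\frac{4\alpha d}3+tG_d'+O(d\alpha^3),\qquad
G_d'=\frac{\sum_j(x_j^2-\frac13)}{\sqrt{4d/45}},\qquad t=4\alpha\sqrt{4d/45}.
\]
Choose $\alpha$ with $4\alpha d/3\equiv-\pi/2$ modulo $2\pi$ and $t\to0.6$. This is possible because the admissible values of $\alpha$ are spaced by $3\pi/(2d)$. Then $h_\sigma=a\sin(tG'_d)+o(1)$.

By the central limit theorem, $(G_d,G_d')$ tends to a pair $(G,G')$ of standard normals, independent of $(x_0,x_1)$, with correlation
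\[
\rho_1=\frac{\Cov(x^2,F)}{\sqrt{2\Var F/45}}>0.968 .
\]
We have $\EE a=\pi^2/16$ and $\EE a^2=4/9$. Removing the clip from the target cannot reduce its distance to a number in $[-1,1]$. Hence, at $t=0.6$,
\begin{equation}\label{eq:risk}
\limsup_{d\to\infty}\inf_\sigma\risk(h_\sigma)\le0.16-0.8\,\frac{\pi^2}{16}\,\rho_1te^{-t^2/2}+\frac49\cdot\frac{1-e^{-2t^2}}2<0.035 .
\end{equation}
Now apply Theorem~\ref{thm:upper}(b) with $\varepsilon=0.005$ and $\eta=1/d$. \qed

\textbf{Proof of Theorem~\ref{thm:bench}(b).} Let $R_\omega$ be a uniformly random reflection, with $\omega\in\{0,1\}^d$. By equivariance, the expected risk on $\tilde f_d$ equals that on $\tilde f_d\circ R_\omega$. It is therefore at least the Bayes risk, which is
\[
\|\tilde f_d\|_2^2-\EE\langle\tilde f_d,\tilde f_d\circ R_\zeta\rangle,\qquad\zeta=\omega\oplus\omega',
\]
where $\omega'$ is a conditionally independent draw from the posterior. The inputs are independent of $\omega$, and the labels carry at most $Nb$ bits. The entropy of $\zeta$ thus satisfies
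\[
H(\zeta)\ge H(\omega\mid\omega',\text{data})=H(\omega\mid\text{data})\ge d-o(d).
\]

Let $\varrho(\zeta)$ be the correlation of $G_d$ with $G_d\circ R_\zeta$. It is an average of $d/2$ terms in $[-1,1]$, each depending on its own pair of bits of $\zeta$. Its mean over uniform $\zeta$ is $\bar\varrho=\Var\bar F/\Var F$, where $\bar F$ is the average of $F$ over the four reflections of the square. By Hoeffding's inequality, only an exponentially small fraction of all $\zeta$ have $|\varrho-\bar\varrho|>\epsilon$, for any fixed $\epsilon>0$. A variable of entropy $d-o(d)$ lies in such a set with probability $o(1)$. Hence $\varrho(\zeta)\to\bar\varrho$ in probability.

The function $\bar F$ is the orthogonal projection of $F$ onto the reflection-invariant functions, and $x-\frac12$ and $y-\frac12$ are orthogonal to those and to each other. Bessel's inequality gives
\[
\bar\varrho\le1-24\Cov(x,F)^2/\Var F<0.074 .
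\]
For standard normals of correlation $\varrho$, Mehler's expansion gives $\EE[\clip(0.4G)\clip(0.4G')]\le|\varrho|\,v_\infty$. The summands of $G_d$ are bounded, so the bivariate central limit theorem applies uniformly in $\zeta$. The Bayes risk is therefore at least $0.926\,v_\infty-o(1)$, which exceeds $0.144$ for large $d$. \qed

\textbf{Proof of Theorem~\ref{thm:bench}(c).} With no operators, the averaged readout gives
\[
h_0=\frac2d\sum_{j<d/2}\sqrt{(1-x_{2j}^2)(1-x_{2j+1}^2)},
\]
which tends to $\pi^2/16$ in $L^2$. Since $\EE\tilde f_d\to0$, we have $\risk(h_0)\to\pi^4/256+v_\infty=0.5369\ldots>0.732^2$.

A circuit with $K$ operators acts on at most $2K$ qubits. It changes at most $2K$ terms of the readout, each by at most $2$. Thus $|h-h_0|\le8K/d$, and the triangle inequality gives the lower bound. For $K\le d/24$ this bound exceeds $0.398>\sqrt{v_\infty}$.

For the upper bound, apply $X_1,X_3,\dots,X_{d-1}$, each with the spline from part (a). The output is $h_0\cos\Theta_\sigma$. Equation~\eqref{eq:risk} then holds with $4/9$ replaced by $\pi^4/256$, and its value is below $0.019$. \qed

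\end{document}
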